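# A uniform dispersion law for the excitations of a trapped Bose-condensed gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized Gross–Pitaevskii equation for a repulsive Bose gas in an isotropic harmonic trap at $T=0$. An elementary quantization formula is proved to give the radial quantum number $n$ of every mode, with an error bounded independently of $n$, of the angular momentum $\ell$ and of the number of atoms. For large chemical potential $\mu$ and $\ell\le\mu$ the error tends to zero, except possibly on the lowest branches with $\ell\gtrsim\mu^{2/3}$. The hydrodynamic law $\omega^2=2n^2+2n\ell+3n+\ell$ is shown to be asymptotically exact if and only if $(n+\ell)^3\ll(n+1)\mu^2$. We also obtain its leading correction for high modes, and a different explicit law for modes that graze the surface.

---

Thirty years ago Stringari [1] solved the hydrodynamic equations of a Bose-condensed gas in an isotropic harmonic trap. In units of the trap frequency he found

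$$\omega_S(n,\ell)=(2n^2+2n\ell+3n+\ell)^{1/2},\tag{1}$$

and he expected this law to hold below the chemical potential $\mu$. For fixed modes, corrections to (1) have since been studied by boundary-layer methods and sum rules [2–4], and the hydrodynamic limit has been treated rigorously in one dimension [5]. For high modes, Csordás, Graham and Szépfalusy [6] derived a WKB quantization rule and found that it is perturbed for orbits glancing at the surface. Dalfovo *et al.* [7] showed numerically that surface modes depart from (1) well below $\mu$. None of these works bounds the error when $n$, $\ell$ and $\mu$ vary together.

The purpose of this work is to prove such bounds for the whole spectrum, and to deduce the exact range of validity of (1). The quantization formula is that of Ref. [6], apart from a small shift. The new results are the statements (A)–(D) below.

We set $\hbar=m=\omega_0=1$ and absorb the coupling $4\pi a>0$ in the density $\rho=\Phi^2$. The ground state obeys

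$$-\tfrac12\nabla^2\Phi+\rho\Phi=y\Phi,\qquad y=\mu-\tfrac12r^2,\qquad \mu>\tfrac32 .\tag{2}$$

It is positive, radial and decreasing [8]. The radial Bogoliubov equations are

$$H_-f=\omega g,\quad H_+g=\omega f,\qquad H_-=-\tfrac12\partial_r^2+\frac{\ell(\ell+1)}{2r^2}+\rho-y,\quad H_+=H_-+2\rho .\tag{3}$$

We list their frequencies in increasing order as $\omega_{n\ell}$, $n=0,1,\dots$, and exclude $\omega_{00}=0$ from all statements. The radius of the cloud, and the width and energy of its boundary layer [9], are

$$R=\sqrt{2\mu},\qquad \delta=R^{-1/3},\qquad \sigma=R^{2/3}.\tag{4}$$

The letters $c,C$ denote positive constants independent of $\mu,n,\ell$, and $\asymp$ means equality up to such constants.

Put $L=\ell+\frac12$, $y_+=\max(y,0)$ and $E=(y_+^2+\omega^2)^{1/2}$. The classical radial momentum $p$ in the Thomas–Fermi cloud and the corresponding action are given by

$$p^2=F(r)=2K-\frac{L^2}{r^2},\qquad K=E-|y|,\tag{5}$$

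$$I(\omega)=\frac1\pi\int_{F>0}p\,dr .\tag{6}$$

The integral is elementary if one uses $K$ as variable for $r<R$ and $r^2$ for $r>R$. Let $k^2=2\omega^2+L^2$ and $S^2=4\mu\omega-L^2$. For $S^2>0$,

$$2\pi I=k\varphi_1+(\mu+\omega)\varphi_2-\mu\varphi_3-L\varphi_4,\tag{7}$$

where

$$\varphi_1=\arg(k^2-2\mu\omega+ikS),\qquad \varphi_2=\arg(\mu-\omega+iS),$$

$$\varphi_3=\sqrt2\,\operatorname{artanh}\frac{S}{\sqrt2(\mu+\omega)},\qquad \varphi_4=2\arg(L+iS)+\arg(2\mu^2+2\mu\omega-L^2+iLS).$$

For $S^2\le0$ one has $I=\frac12(\omega+\mu-L)_+$ if $L>2\mu$, and $I=0$ otherwise. We write the dispersion law as

$$I\Big(\sqrt{\omega_{n\ell}^2+1}\Big)=n+\tfrac12+\Delta_{n\ell},\tag{8}$$

so that $\Delta_{n\ell}$ is its error in units of the level spacing. We shall prove the following.

**(A)** $|\Delta_{n\ell}|\le C$ for all $\mu>3/2$ and all $n,\ell$.

**(B)** Along any sequence of modes with $\mu\to\infty$, one has $\Delta_{n\ell}\to0$ provided that

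$$\frac{\ell}{\mu^{2/3}}\to0\qquad\text{or}\qquad\frac{4\mu\omega_{n\ell}-L^2}{(\mu+\ell)^{4/3}}\to+\infty .\tag{9}$$

The first alternative places no restriction on $n$. The conclusion also holds whenever $\ell\le\mu$ and $n\to\infty$.

**(C)** Along any sequence of modes with $\mu\to\infty$,

$$\frac{\omega_{n\ell}}{\omega_S(n,\ell)}\to1\quad\Longleftrightarrow\quad\kappa\equiv\frac{(n+\ell)^3}{(n+1)\mu^2}\to0 .\tag{10}$$

**(D)** If $n$ is fixed, $\mu\to\infty$ and $(\ell-2\mu)/R\to s$ with $s$ finite, then

$$\omega_{n\ell}=\ell+\tfrac32-\mu+2\nu_n(s)+o(1),\tag{11}$$

where $\nu_0<\nu_1<\dots$ are the zeros in $\nu$ of the parabolic cylinder function $D_\nu(-s)$. For $s=0$ one has $\Delta_{n\ell}\to\frac14$. Hence the bound (A) cannot be replaced by $o(1)$ for all modes.

It is useful first to compare (8) with (1). Differentiation of (6) gives, for $S^2>0$,

$$2\pi\,\partial_\omega I=2\int\frac{\omega\,dr}{Ep}=\frac{2\omega}{k}\varphi_1+\varphi_2\le C,\qquad 2\pi\,\partial_\mu I=\varphi_2-\varphi_3 .\tag{12}$$

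Since $\sin\varphi_2=S/\sqrt{(\mu+\omega)^2-L^2}$, the last quantity is a sum of two positive terms:

$$\varphi_2-\varphi_3=\int_0^{\varphi_2}\frac{(1-\cos u)^2}{1+\cos^2u}\,du+\Big(\sqrt2\operatorname{artanh}\frac{\sin\varphi_2}{\sqrt2}-\varphi_3\Big).$$

Thus $I$ increases with $\mu$ towards $I_0=\frac12(k-L)=\omega^2/(k+L)$. With $I=I_0$ and $\Delta_{n\ell}=0$, Eq. (8) is exactly (1); the shift in (8) removes the offset in $\omega^2$ noted in Ref. [6].

For small $\xi=k^2/\mu\omega$ the two terms above are $\frac45(\omega/\mu)^{5/2}$ and $L^2\omega^{1/2}\mu^{-5/2}$, up to factors $1+O(\xi)$. Integration from $\mu$ to infinity yields

$$I_0-I=\frac{\omega^{1/2}\,(L^2+\frac45\omega^2)}{3\pi\mu^{3/2}}\,[1+O(\xi)]\asymp\xi^{3/2}I_0 .\tag{13}$$

By monotonicity in $\mu$, the ratio $I/I_0$ tends to 1 if and only if $\xi\to0$. For modes covered by (B) with $\xi\to0$, Eq. (13) gives the true frequency $\omega=\omega_{n\ell}$ in the form

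$$\sqrt{2\omega^2+L^2+2}=2n+\ell+\tfrac32+\frac{2\omega^{1/2}(L^2+\frac45\omega^2)}{3\pi\mu^{3/2}}[1+o(1)]+o(1).\tag{14}$$

At fixed $\ell$, therefore, (1) has vanishing absolute error precisely for $n\ll\mu^{3/5}$, and vanishing relative error precisely for $n\ll\mu$.

We turn to the proofs. After estimating the ground state we treat in turn the frequencies above, below and comparable to $\sigma$.

Put $X=(R-r)/\delta$, so that $y\asymp\sigma X$ inside the cloud. Let $W=\sigma(1+X)^{-2}$ for $X\ge0$ and $W=\sigma e^X$ for $X\le0$. We claim that

$$|\rho-y_+|\le CW,\qquad|\rho'|\le CR\min(1,e^X).\tag{15}$$

We use barrier functions, in the manner of Ref. [10]. Define $u(y)>0$ by $y=u-2\sigma^3/u^2$. Then $u_{yy}\le3u_y^2/u$ and $r^2u_y^2\le2\sigma^3$, so that

$$\frac{\nabla^2\sqrt u}{2\sqrt u}\le\frac{5\sigma^3}{4u^2}<u-y .$$

Evaluating (2) at the maximum of $\Phi/\sqrt u$ gives $\rho\le u$. For $X\le-1$ we have $(r\Phi)''\ge2\sigma r\Phi$, and hence

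$$-(r\Phi)'/(r\Phi)\ge1/\delta .\tag{16}$$

These two facts give the upper bound on $\rho$.

The lower bound is trivial for $y\le6\sigma$. Around a point with $y=y_0\ge6\sigma$, take the ball of radius $y_0/4R$. Its lowest Dirichlet eigenfunction, normalized to the maximum $\sqrt{y_0}/2$, is a subsolution of (2). Hence $\Phi\ge\sqrt y/2$ for $y\ge6\sigma$. In this region $v=\sqrt y-\Phi$ obeys

$$-\tfrac12\nabla^2v+\Phi(\Phi+\sqrt y)v\le\tfrac12\sigma^3y^{-3/2}.$$

The function $216\sigma^3y^{-5/2}$ is a supersolution and dominates $v$ at $y=6\sigma$, which gives the lower bound. The bound on $\rho'$ follows from the interior gradient estimate for (2) on balls of radius $c(y_++\sigma)/R$.

The frequencies can be counted with the quadratic form

$$Q=\langle f,H_-f\rangle+\langle g,H_+g\rangle-2\omega\langle f,g\rangle .\tag{17}$$

Minimizing over $g$ leaves $\langle f,(H_--\omega^2H_+^{-1})f\rangle$. So the number $\mathcal N(\omega)$ of frequencies below $\omega$ is the index of $Q$, that is, the largest dimension of a subspace on which $Q$ is negative. Lowering $H_+$ to $H_-$, or choosing $f=g$, gives

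$$2n+\ell+\tfrac32-\mu\le\lambda_n(H_-)\le\omega_{n\ell}\le\lambda_n(H_-+\rho),\tag{18}$$

where $\lambda_n$ denotes the $n$th eigenvalue. At $\omega_{n\ell}$ the count jumps from at most $n$ to at least $n+1$. By (12), a bound $|\mathcal N-I|\le\frac12+\varepsilon$ near $\omega_{n\ell}$ therefore implies $|\Delta_{n\ell}|\le\varepsilon+C/\omega_{n\ell}$.

Consider first $\omega\ge\epsilon_0\sigma$, with any fixed $\epsilon_0>0$. Following the adiabatic method of Diallo and Henkel [11], we rotate $(f,g)$ by the angle $\theta=\frac12\arctan(\omega/\rho)$ to new components $(\psi,\psi_2)$. Then

$$Q=\int\Big[\tfrac12(\psi'-\theta'\psi_2)^2+\tfrac12(\psi_2'+\theta'\psi)^2+U_-\psi^2+U_+\psi_2^2\Big]dr,$$

$$U_\pm=\frac{\ell(\ell+1)}{2r^2}+2\rho-y\pm\sqrt{\rho^2+\omega^2}.$$

From (15) we have $\theta'^2\le CW$ and $2U_-=-F-1/4r^2+O(W)$. Setting $\psi_2=0$ gives an upper bound on $Q$.

For a lower bound, note that $U_+\ge\omega/2$ except in a layer $|X|\le C$. In that layer $U_+\ge-C\sigma$, and the layer is empty when $\omega/\sigma$ is large. We use $\frac12(\psi_2'+\theta'\psi)^2\ge\frac14\psi_2'^2-\frac12\theta'^2\psi^2$. On a subspace of bounded codimension the term $\frac14\psi_2'^2$ compensates the deficit of $U_+$. Pointwise minimization over $\psi_2$ then gives

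$$2Q\ge\int\Big[\frac{\psi'^2}{1+\theta'^2/\omega}+(2U_--\theta'^2)\psi^2\Big]dr .$$

Replace the denominator by the larger function $b^2=1+C\hat W/\omega$, where $\hat W\asymp W$ is smooth and $\delta|\hat W'|+\delta^2|\hat W''|\le CW$. The substitution $\psi\to b\psi$ removes the denominator. It lowers the potential by at most $CW$, because $K\le\omega$. Writing $N(T)$ for the number of negative eigenvalues of $T$, we obtain

$$N(T_+)\le\mathcal N\le N(T_-)+C,\qquad T_\pm=-\partial_r^2-\frac1{4r^2}-F\pm CW .\tag{19}$$

The additive constant is absent when $\omega/\sigma$ is large.

We count these eigenvalues by the Liouville–Green method [12]. Let $T_\pm\psi=0$, and where $F>0$ define a continuous angle by $\tan\vartheta=p^{3/2}\psi/(p^{1/2}\psi)'$. Then

$$\vartheta'=p+\mathcal E\sin^2\vartheta,\qquad\mathcal E=p^{-1/2}(p^{-1/2})''+\frac{1/4r^2\mp CW}{p}.\tag{20}$$

Inside the cloud we use $t=\ln r$, denote $d/dt$ by a dot, and put $Z=2r^2K$ and $G=r^2F=Z-L^2$. Equation (5) gives

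$$\dot G=2Z+\frac{Z^2}{\omega^2+K^2}\asymp Z+\frac{Z^2}{\omega^2},\qquad|\ddot G|\le\frac{2\dot G^2}{Z}.\tag{21}$$

Apart from the term in $W$, we have $\mathcal E\,dr=G^{-1/4}\partial_t^2(G^{-1/4})\,dt$, which is bounded by $C\dot G\,G^{-5/2}dG$. Let $G_0=(L^2+L^4/\omega^2)^{2/3}\ge c$. For $G\ge0$, Eq. (21) reads $\dot G\asymp G_0^{3/2}+G+G^2/\omega^2$. Hence for $G_0\le G_1\le G_2$,

$$\int_{G_1\le G\le G_2}|\mathcal E|\,dr\le C\Big[\Big(\frac{G_0}{G_1}\Big)^{1/2}+\frac{G_2^{1/2}}{\omega^2}+\int\frac{W\,dr}{p}\Big].\tag{22}$$

Here $G_2^{1/2}/\omega^2\le\sqrt2(\sigma/\omega)^{3/2}$.

Outside the cloud $F''\le-2$. The function $\eta=F'/F^{3/2}$ is therefore decreasing, and the two terms of $\eta'$ have the same sign. Also $\int dr/p\le\pi/2$ there. On any outer interval where $F>0$ this gives

$$\int|\mathcal E|\,dr\le C\Big[\int|d\eta|+R^{-2}+\int\frac{W\,dr}{p}\Big].\tag{23}$$

It remains to control $W$ inside. For $r\le R/2$ we have $W\le C/R^2$, while $\int dr/p\le C(1+\mu/\omega)$ by (12). For $R/2\le r\le R$,

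$$F'=\frac{2rK}{E}+\frac{2L^2}{r^3}\ge c\Big(1+\frac{L^2}{R^4}\Big)\frac W\delta .$$

Using $\sigma/(1+X)$ as integration variable in this range, we find for every $M\ge0$

$$\int_{X\ge M,\;F>0}\frac{W\,dr}{p}\le C\Big[(1+M)\Big(1+\frac{L^2}{R^4}\Big)\Big]^{-1/2}+\frac C{R^2}+\frac C\omega .\tag{24}$$

To prove (A) in this frequency range, cut the half-line into the boundedly many intervals listed below. Each Dirichlet cut changes $N(T_\pm)$ by at most one. We use Bargmann's bound, $N(-\partial_x^2-V)\le\int(x-x_0)V\,dx$ for $V\ge0$ and a Dirichlet end at $x_0$.

1. *Inside with $G\ge G_0$, and outside with $F\ge W$, $|\eta|\le1$.* Here $\int|\mathcal E|\,dr\le C$ by (22)–(24), since outside $\int W\,dr/p\le\int\sqrt W\,dr\le C$. The count is $\pi^{-1}\int p\,dr+O(1)$.
2. *$F\le0$ and $r\le R/2$.* The operator exceeds the radial planar Laplacian $-\partial_r^2-1/4r^2$ minus $C/R^2$, so the count is bounded.
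3. *$F\le0$ and $R/2\le r\le R$.* Since $F'\ge cW/\delta$ and $W$ is increasing, the potential is positive except on a length $O(\delta)$. There it exceeds $-C\sigma=-C\delta^{-2}$, so the count is bounded.
4. *Inside with $0\le G\le G_0$.* The length in $t$ is $O(G_0^{-1/2})$. The action is bounded, and so is the count, by Bargmann's bound in $t$ and (24).
5. *Outside with $F\le W$.* This set has at most two components, since $F-W$ is concave. The action is at most $\int\sqrt W\,dr$, and the count is at most $C\int_R^\infty rW\ln(r/R)\,dr\le C$.
6. *Outside with $F\ge W$, $|\eta|>1$.* There are at most two such intervals. If $F_m$ is the maximum of $F$ on one of them, concavity bounds its length by $\min(F_m^{1/2},F_m^{-1/2})$. Action and count are bounded.

Summing gives $|\mathcal N-I|\le C$, which is (A) for $\omega\ge\epsilon_0\sigma$.

We next prove (B) under the second alternative of (9). This hypothesis implies

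$$\omega/\sigma\to\infty,\qquad F(R)/\sigma\to\infty,\qquad G_0/G(R)\to0,\qquad\eta(R+0)\to0 .$$

It also implies that $\int W\,dr/p\to0$ over the whole allowed interval $(r_1,r_2)$. Inside the cloud this follows from (24) if $L/R^2\to\infty$. If $L/R^2$ is bounded, then $F'\le CR$ on $[R/2,R]$, so $F/\sigma\to\infty$ for $0\le X\le M$, while (24) controls $X\ge M$. Outside, concavity gives $F\ge F(R)(r_2-r)/(r_2-R)$, and the integral is $O(\sqrt{\sigma/F(R)})$. Finally, the jump of $F'$ at $R$ changes $\vartheta$ by $O((\sigma/F(R))^{3/2})$. By (22) and (23), only the neighborhoods of $r_1$ and $r_2$ remain to be examined.

Fix a large $\Lambda$ and pass to a subsequence on which $L$ is constant or diverges. If $L$ is constant, then on $Z\le\Lambda$ we have $r/R\to0$, $\dot Z/Z\to2$ and $r^2W/Z\to0$. The regular solution $r^{-1/2}\psi$ therefore tends to a multiple of $J_L(\sqrt Z)$.

If $L\to\infty$, then $G_0/L^2=(1/L+L/\omega^2)^{2/3}\to0$. By (21), $\dot G$ is asymptotically constant on $|G|\le2\Lambda G_0$. The integral of $W/p$ over $\Lambda G_0\le G\le2\Lambda G_0$ tends to zero and $r^2W$ is increasing, so $r^2W=o(G_0)$ for $G\le\Lambda G_0$. The rescaled equation thus tends to Airy's equation. The potential in the variable $t$ is positive at smaller radii, which selects the solution Ai.

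In both cases the standard asymptotics of $J_L$ and Ai give

$$\vartheta(r)=\int_{r_1}^rp\,dr+\frac\pi4+o(1)\qquad(G\ge\Lambda G_0),\tag{25}$$

as first $\mu\to\infty$ and then $\Lambda\to\infty$.

At the outer turning point, $F''\le-2$ gives $F'(r_2)^2\ge4F(R)$. The Airy length $h=|F'(r_2)|^{-1/3}$ therefore tends to zero. Moreover $F''$ is bounded near $r_2$, since $r_2^2\ge L$. We have $(r_2-R)/h\to\infty$ because $\eta(R+0)\to0$, and $W=o(h^{-2})$ near $r_2$ by the monotonicity argument just used. The decaying solution thus obeys the mirror image of (25). The two angles add up to $\pi I+\pi/2+o(1)$, and $N(T_\pm)$ is the number of positive multiples of $\pi$ below this sum. Hence $|\mathcal N-I|\le\frac12+o(1)$, as required.

Consider now $\omega=\omega_{n\ell}\le\epsilon_0\sigma$, with $\epsilon_0$ small. If $\mu$ is bounded, (A) follows from (18), so we take $\mu$ large. With $f=r\Phi\phi$, $g=r\Phi\chi$ and $|\nabla\phi|^2=\phi'^2+\ell(\ell+1)\phi^2/r^2$,

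$$2Q=\int r^2\rho\,\big[|\nabla\phi|^2+|\nabla\chi|^2+4\rho\chi^2-4\omega\phi\chi\big]dr .\tag{26}$$

Fix a large constant $B$ and put $r_B=R-B\delta$. By (15) and Harnack's inequality, $\rho\asymp\sigma$ for $-1\le X\le B$. Together with (16), an integration by parts gives

$$\int_{r_B}^\infty r^2\rho\phi^2dr\le C\delta^2\int_{r_B}^\infty r^2\rho\phi'^2dr+CR^2\sigma\delta\,\phi(r_B)^2 .\tag{27}$$

By the trace inequality in the layer, the last term may be replaced by $C\sigma^{-1}\int_{r_B}^\infty r^2\rho^2\phi^2dr$. We apply this second version to $\chi$ and (27) to $\phi$. For $r<r_B$ we drop $|\nabla\chi|^2$ and minimize over $\chi$. For small $\epsilon_0$ the result is

$$2Q\ge\int_0^{r_B}r^2\big[\rho|\nabla\phi|^2-\omega^2\phi^2\big]dr-C\omega^2R^2\delta\,\phi(r_B)^2 .\tag{28}$$

The trace inequality absorbs the boundary term at the cost of constant factors. Also $\rho\ge c(r_B^2-r^2)$, and the hydrodynamic spectrum does not depend on the radius. Hence $\omega\ge c\,\omega_S$, which gives $\omega\ge c$ and $k\le C\omega^2$.

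For an upper bound choose $\chi=\omega\phi/2y$ for $r\le r_B$, and continue $\phi$ and $\chi$ as constants. By (15) and $\ell\le C\omega^2$, this gives the right side of (28) with relative errors $O(X^{-2})$ in the coefficients and with a positive boundary term of the same order.

Put $r=R\cos z$ and $P=\cos^2z\sin z$, so that $X\asymp\sigma^2z^2$ and $z_B\asymp1/\sigma$. Both bounds are then contained in the family of forms, for $-1\le\tau\le1$,

$$\int_{z_B}^{\pi/2}\!P\Big[(1+\tau\epsilon)\big(\phi_z^2+\ell(\ell+1)\phi^2\tan^2z\big)-2\lambda(1-\tau\epsilon)\phi^2\Big]dz+\tau C_1\frac{\omega^2}{\sigma^2}\phi(z_B)^2 .\tag{29}$$

Here $\epsilon=C_0(\sigma z)^{-4}$, and $B$ is chosen so that $\epsilon\le\frac12$. If $\lambda_n(\tau)$ are the eigenvalues of (29), we have shown that $\lambda_n(-1)\le\omega^2\le\lambda_n(1)$.

The hydrodynamic problem is (29) with $\tau=0$ and $z_B=0$, and its eigenvalues are $\omega_S^2$ [1]. For $\lambda\le3\omega^2$ it lies between the same two forms $\tau=\pm1$. This follows from Poincaré's inequality on $z<z_B$ for the lower bound, and from constant continuation for the upper bound. It therefore suffices to bound $d\lambda_n/d\tau$.

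Suppose that $\omega^2/2\le\lambda_n\le2\omega^2$, and normalize the eigenfunction by $\phi(z_B)=1$. On $z\le z_*=\omega/4k$ it obeys

$$(P_\tau\phi_z)_z+\omega^2P_\tau U\phi=0,\qquad P_\tau=P(1+\tau\epsilon)\asymp z,$$

where $U\asymp1$ has bounded variation. Note that $\omega z_*\ge c$. Integration from $z_B$ gives $\phi\asymp1$ and $|\phi_z|\le C\omega^2z$ up to $z=c/\omega$. Beyond this point $u=\sqrt{P_\tau}\,\phi$ satisfies $u_{zz}+[\omega^2U+O(z^{-2})]u=0$, and Gronwall's inequality gives $u_z^2+\omega^2Uu^2\asymp\omega$. Consequently

$$\phi^2+\phi_z^2/\omega^2\le C\quad(z\le z_*),\qquad\int P\phi^2dz\ge cz_*/\omega\ge c/k .$$

We insert these bounds in the Hellmann–Feynman formula. The boundary term and the range $z\le z_*$ contribute $O(k\omega^2/\sigma^2)$. The range $z\ge z_*$ contributes $O(\epsilon(z_*)\omega^2)$, which is $O(k\omega^4/\sigma^4)$. Thus

$$|d\lambda_n/d\tau|\le Ck\omega^2/\sigma^2\le C\epsilon_0^2\omega^2 .$$

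Starting from a value of $\tau$ with $\lambda_n=\omega^2$, the assumed range of $\lambda_n$ is never left. Hence $|\omega^2-\omega_S^2|\le Ck\omega^2/\sigma^2$, or equivalently

$$\Big|\sqrt{2\omega_{n\ell}^2+L^2+2}-\big(2n+\ell+\tfrac32\big)\Big|\le C\,\frac{\omega_{n\ell}^2}{\sigma^2}.\tag{30}$$

By (13), $I_0-I=O((\omega/\sigma)^{9/2})$ in this regime. So $|\Delta_{n\ell}|\le C\omega^2/\sigma^2$. This completes the proof of (A), and it proves (B) when $\omega/\sigma\to0$.

The modes with $\omega\asymp\sigma$ resolve the boundary layer and require the planar problem of Refs. [3,13]. By (15), along a subsequence $\Phi/\sqrt\sigma$ tends to an increasing function $\Psi(X)$ with $-\frac12\Psi''+\Psi^3=X\Psi$. Its square $\varrho$ equals $X+O(X^{-2})$ for large $X$. If $L/\sigma^2\to q$, the operators $H_\pm/\sigma$ tend to

$$\mathcal H_-=-\tfrac12\partial_X^2+\tfrac12q^2+\varrho-X,\qquad\mathcal H_+=\mathcal H_-+2\varrho .\tag{31}$$

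On a half-line $X<M$ the frequencies converge too, because the potentials converge locally uniformly and are uniformly confining.

Let $\mathcal H_-f=\lambda g$ and $\mathcal H_+g=\lambda f$, with primes now denoting $d/dX$. The Wronskian $j=\Psi f'-\Psi'f$ obeys $j'=q^2\Psi f-2\lambda\Psi g$. We define

$$\tilde f=g'+2\Psi j/\lambda,\qquad\tilde g=f' .$$

This transformation is modelled on the recursion operator of the cubic Schrödinger equation, which remains integrable in a linear potential [14]. Differentiation gives

$$\mathcal H_+f'=\lambda g'+f+2\Psi j,\qquad\mathcal H_-g'=\lambda f'+g-3\varrho'g-2\varrho g',$$

$$\mathcal H_-(\Psi j)=\lambda\big(\tfrac32\varrho'g+\varrho g'\big)-q^2\varrho'f .$$

Therefore

$$\mathcal H_-\tilde f=\lambda\tilde g+g-\frac{2q^2}{\lambda}\varrho'f,\qquad\mathcal H_+\tilde g=\lambda\tilde f+f .\tag{32}$$

We first take $q=0$, where Henkel [15] found numerically that the layer reflects waves without a phase shift. What we need is a quantitative statement on the half-line $X<M$, with $M$ large. Let $\lambda_i^D(M)$, $i=1,2,\dots$, be the frequencies with $f=g=0$ at $M$, and let $\lambda_i^N(M)$ be those with $f=g'=0$. In either case, Green's formula and (32) give

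$$2\lambda\int fg\,dX=\big[\varrho f'^2+\lambda f'g'+\lambda^2g^2\big]_{X=M}.$$

Hadamard's formula for the displacement of an endpoint then reads

$$-\frac{d\ln\lambda}{dM}=\left[\frac{\frac12(f'^2+g'^2)-(3\varrho-M)g^2}{\varrho f'^2+\lambda f'g'+\lambda^2g^2}\right]_{X=M}.\tag{33}$$

For $\lambda^D$ the right side is at least $(\varrho+\sqrt{\varrho^2+\lambda^2})^{-1}$. For $\lambda^N$ it is at most $1/2\varrho$.

The two boundary conditions give almost the same frequencies. Let $w$ be the decaying solution of $\mathcal H_+w=0$ with $w(M)=1$. Passing from the Dirichlet to the Neumann condition increases $\langle f,\mathcal H_+^{-1}f\rangle$ by $2\langle f,w\rangle^2/w'(M)$. The ratio $\chi=w/\Psi$ obeys $(\varrho\chi')'=4\varrho^2\chi$. It is therefore increasing, with $\chi'/\chi\ge c\sqrt M$ on $[M/2,M]$.

It follows that $w'(M)\ge c\sqrt M$, and that $Y(X)=\int_{-\infty}^X\Psi w$ satisfies $\int Y^2/\varrho\le CM^{-3/2}$. Since $f(M)=0$, we have $\langle f,w\rangle=-\int Y(f/\Psi)'$. The Schwarz inequality gives $\langle f,w\rangle^2\le CM^{-3/2}\langle f,\mathcal H_-f\rangle$, and the min–max principle gives

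$$0\le(\lambda_i^N)^{-2}-(\lambda_i^D)^{-2}\le CM^{-2}.\tag{34}$$

Now keep $i$ fixed and let $M\to\infty$. The planar versions of (28) and of its upper counterpart reduce the problem to $(X\phi')'+\lambda^2\phi=0$. The coefficients have relative errors $O(X^{-2})$, and $\phi'/\phi=O(\lambda^2)$ at $X=B$. As $\lambda\to0$ the solution tends to $J_0(2\lambda\sqrt X)$, uniformly for bounded $\lambda^2X$. Thus $2\lambda_i^D\sqrt M$ tends to the $i$th zero $b_i=(i-\frac14)\pi+O(1/i)$ of $J_0$. By (34), so does $2\lambda_i^N\sqrt M$.

Integrating the two inequalities from (33) between $M$ and infinity bounds $\lambda_i^N$ from above and $\lambda_i^D$ from below. Combined with (34), they give

$$2\lambda_i^{D,N}(M)\sqrt M=b_i\,[1+O(M^{-2})],\tag{35}$$

uniformly for bounded $b_i/\sqrt M$.

We can now finish the proof of (B). Suppose that $L/\sigma^2\to0$. If $\omega/\sigma$ tends to zero or to infinity we are in a case already treated, so let $\omega/\sigma\to\bar\omega\in(0,\infty)$. Split the action at $X=M$ into an edge part and a bulk part, $\pi I=I_e+I_b$. Integration over $K$ gives

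$$I_e\to\int_{-\bar\omega}^M\sqrt{2\big(\sqrt{X_+^2+\bar\omega^2}-|X|\big)}\,dX=2\bar\omega\sqrt M+O(M^{-3/2}).$$

Imposing $f=g=0$ at $X=M$ can only lower the index of $Q$. Allowing $g$ to jump there can only raise it, and then imposing $f=0$ lowers it by at most one.

In the bulk $X>M$, both resulting forms are bounded by the operators $T_\pm$ with a Dirichlet condition at $M$. The upper bound is again obtained from $\psi_2=0$. For the lower bound use $H_+\ge3\rho-y$ and $\rho-y-\omega^2/(3\rho-y)=-K+O(W)$.

Since $G_0=o(\sigma^4)$, the inner turning region lies at $X\to\infty$. By (22) and (24), Eq. (25) therefore holds up to $X=M$, with an error that vanishes as $\mu\to\infty$ and then $M\to\infty$. The bulk count lies between $I_b/\pi-\frac34-o(1)$ and $I_b/\pi+\frac14+o(1)$.

Fix a small $\varepsilon>0$ and take $i$ large. If $2\bar\omega\sqrt M=b_i+\varepsilon$, then by (35) the Dirichlet edge count is at least $i$. This gives $\mathcal N\ge I-\frac12-O(\varepsilon)$. If $2\bar\omega\sqrt M=b_i-\varepsilon$, the Neumann edge count is at most $i-1$. This gives $\mathcal N\le I+\frac12+O(\varepsilon)$. Hence $\Delta_{n\ell}\to0$.

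For the last sentence of (B), let $\ell\le\mu$ and suppose that $L^2/R^2\ge c\sigma$ and $F(R)\le C\sigma$, so that both alternatives in (9) fail. At allowed points inside the cloud, $2K\ge\max(2\omega-C\sigma,c\sigma)$, and so $y=(\omega^2-K^2)/2K\le C\sigma$. Outside, $F'\le-cR$. The allowed interval thus has length $O(\delta)$, and $F\le C\sigma$ on it. Then $I$ is bounded, and by (A) so is $n$. This completes the proof of (B).

We turn to (C). It is enough to consider subsequences on which $n\to\infty$ or $n$ is constant. At $\omega=\omega_S$ one has $\xi^2\asymp\kappa$ and $I_0=n+O(1)$, while (A) gives $I(\omega_{n\ell})=n+O(1)$.

Let $n\to\infty$. If $\kappa\to0$, Eq. (13) gives $I(\omega_S)/I(\omega_{n\ell})\to1$. Since $\omega\,\partial_\omega K\ge K$, we have $I(\beta\omega)\ge\sqrt\beta\,I(\omega)$ for $\beta\ge1$, and so $\omega_{n\ell}/\omega_S\to1$. Conversely, if $\omega_{n\ell}/\omega_S\to1$, then $I/I_0\to1$ at $\omega_{n\ell}$. This forces $\xi\to0$ and hence $\kappa\to0$.

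Let $n$ be constant, and let $L/\sigma^2\to q\in[0,\infty]$, so that $\kappa\to4q^3/(n+1)$. If $q=0$, then $I(\varepsilon\sigma)\to\infty$ for every $\varepsilon>0$. Thus $\omega_{n\ell}/\sigma\to0$ by (A), and (30) gives $\omega_{n\ell}/\omega_S\to1$. If $q=\infty$, then (15) and (18) give $\omega_{n\ell}\ge c\min(\ell^2/\mu,\ell)-C\sigma\gg\omega_S$.

If $0<q<\infty$, then $\omega_{n\ell}/\sigma$ tends to the $n$th frequency $\Omega_n(q)$ of (31) on the whole line. Indeed, for large $M$ the integrand of (26) is nonnegative on $X\ge M$. So Dirichlet and free conditions at $M$ bracket the frequency, and they have the same limit as $M\to\infty$ because the planar modes decay exponentially. We also have $\omega_S^2/\sigma^2\to(2n+1)q$. By the case $q=0$ and a diagonal argument, $\Omega_n^2/q\to2n+1$ as $q\to0$.

On the whole line, Green's formula applied to (32) gives the first of the following identities. Differentiating the mode equations in $X$ and pairing with $(f,g)$ gives the second:

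$$\Omega_n\int fg=q^2\int\varrho'f^2,\qquad\int(f^2+g^2)=\int\varrho'(f^2+3g^2).\tag{36}$$

The Hellmann–Feynman formula now yields

$$\frac{d\ln\Omega_n^2}{d\ln q}=\frac{q^2\int(f^2+g^2)}{\Omega_n\int fg}=1+\frac{3\int\varrho'g^2}{\int\varrho'f^2}>1 .\tag{37}$$

Thus $\Omega_n(q)^2>(2n+1)q$ on every branch and for every $q>0$, and $\omega_{n\ell}/\omega_S$ has a limit larger than 1. This proves (C).

Finally consider (D), and put $r=R+x$. The potentials of the two operators in (18) are

$$L-\mu+\tfrac12(r-L/r)^2-\frac1{8r^2}+\gamma\rho,\qquad\gamma=1,2 .$$

Here $r-L/r\to2x-s$ locally uniformly, and $|r-L/r|\ge|r-\sqrt L|$ provides uniform confinement. By (15), $\rho\to\infty$ uniformly for $x\le-\varepsilon$ and $\rho\to0$ uniformly for $x\ge\varepsilon$, for every $\varepsilon>0$.

After subtraction of $L-\mu$, the eigenvalues of both operators therefore tend to those of $-\frac12\partial_x^2+\frac12(2x-s)^2$ on $x>0$, with a Dirichlet condition at $x=0$. The decaying solution of energy $2\nu+1$ is $D_\nu(2x-s)$, and (11) follows. For $s=0$ one has $\nu_n=2n+1$, and

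$$I\to\frac1\pi\int_0^\infty\big[2(4n+3)-4x^2\big]_+^{1/2}dx=n+\tfrac34 .$$

The condensate acts on these modes as a hard wall. This makes explicit, for $\ell\approx2\mu$, the anomaly of glancing orbits noticed in Ref. [6].

In conclusion, the single formula (8) describes the phonon, surface and single-particle excitations of a harmonically trapped condensate with an error bounded uniformly in all parameters. For large $\mu$ it resolves each individual level with $\ell\ll\mu^{2/3}$, and each level with $\ell\le\mu$ and large $n$. The hydrodynamic law holds exactly in the range $(n+\ell)^3\ll(n+1)\mu^2$, which is narrower than $\omega\ll\mu$. These results concern Bogoliubov theory in an isotropic trap, and the constant in (A) has not been evaluated numerically.

---

[1] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[2] A. L. Fetter and D. L. Feder, Phys. Rev. A **58**, 3185 (1998).

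[3] U. Al Khawaja, C. J. Pethick and H. Smith, Phys. Rev. A **60**, 1507 (1999).

[4] F. Zambelli and S. Stringari, arXiv:cond-mat/0107464.

[5] C. Gallo and D. Pelinovsky, J. Math. Anal. Appl. **355**, 495 (2009). See also P. G. Kevrekidis and D. E. Pelinovsky, Phys. Rev. A **81**, 023627 (2010).

[6] A. Csordás, R. Graham and P. Szépfalusy, Phys. Rev. A **56**, 5179 (1997); **57**, 4669 (1998). These authors also evaluated the action integral in closed form.

[7] F. Dalfovo, S. Giorgini, M. Guilleumas, L. Pitaevskii and S. Stringari, Phys. Rev. A **56**, 3840 (1997).

[8] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000), Sec. 2.

[9] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[10] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[11] A. Diallo and C. Henkel, *Excitations at the border of a condensate*, arXiv:1504.03164.

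[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).

[13] J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001).

[14] H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. **37**, 693 (1976).

[15] C. Henkel, *Reflection phase shifts of bouncing Bogoliubov waves*, arXiv:2505.13367.
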